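\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}

\begin{document}

\title[Fluctuations of the causal set action]{Fluctuations of the causal set action and a residue on the celestial sphere}
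\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fluctuations of the four-dimensional Benincasa--Dowker action of a Poisson sprinkling of density $\rho$ into a caustic-free region of a curved spacetime. The variance is asymptotic to $\cc\,\rho^{1/2}\log\rho$ with $\cc>0$, and the limit law is Gaussian. The logarithm is a scaling anomaly, and $\cc$ is obtained from the residue at the diagonal of a kernel on the celestial sphere. For regions with spacelike boundaries we deduce that the action smeared at density $K$ concentrates around its mean if and only if $K^{5/2}\log K=o(\rho^2)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main results}
Let $M$ be a bounded region of a four-dimensional spacetime. Causal set theory \cite{BLMS} replaces $M$ by a \emph{sprinkling}, that is, a Poisson process of intensity $\rho\,d\mathrm{vol}_g$ of which only the causal order $\prec$ is remembered. Let $N$ be the number of points, and let $n(x,y)$ be the number of points strictly between $x$ and $y$. The discrete substitute for the Einstein--Hilbert action found by Benincasa--Dowker \cite{BD} is
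\[
S_\rho=\frac4{\sqrt6}\,\rho^{-1/2}\Big(N-\sum_{x\prec y}c\big(n(x,y)\big)\Big),
\]
where $c(0),\dots,c(3)$ are $1,-9,16,-8$, and $c(n)=0$ for $n\geq4$. Its mean has been matched with the Einstein--Hilbert action, up to a boundary term, in a number of examples \cite{BDJS,Dowker,MW,DLL}.

The mean says little about an individual causal set, and simulations show that the fluctuations grow with $\rho$. The standard remedy, due to Sorkin \cite{Sorkin} (see \cite[\S2.7]{DLL}), is to choose a second density $K\leq\rho$, put $\eps=K/\rho$, and use the \emph{smeared action}
\begin{equation}\label{eq:S}
S_{\rho,K}=\frac4{\sqrt6}\,K^{-1/2}\Big(\eps N-\eps^2\sum_{x\prec y}c_\eps\big(n(x,y)\big)\Big),\quad
c_\eps(n)=\sum_{i\le n} c(i)\binom ni\eps^i(1-\eps)^{n-i}.
\end{equation}
Thus $S_{\rho,\rho}=S_\rho$. For fixed $K$ the fluctuations disappear as $\rho\to\infty$. However, $\E S_{\rho,K}=\E S_K$, so a continuum limit requires $K\to\infty$ as well. This leaves two questions which, to our knowledge, have been open even in Minkowski space. What are the size and the law of the fluctuations of $S_\rho$? How fast may $K$ grow with $\rho$?

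The difficulty is that a typical point interacts with about $\rho^{1/2}$ others, which lie at macroscopic distance along its light cone. Exact integral formulae for the variance were obtained by Moradi--Yazdi--Zilh\~ao \cite{MYZ}. They involve the overlaps of pairs of long thin causal intervals, with weights of both signs.

Our approach has a parallel in the work of Dang--Wrochna \cite{DW}. They extract local information from a Lorentzian kernel without a symbolic calculus, by scaling it towards the diagonal with an Euler vector field and isolating the scale invariant term, whose residue produces a logarithm. We scale twice. A weighted scaling towards null geodesics turns the covariance of two intervals into a kernel on the sphere of null directions. In four dimensions this kernel has degree $-2$ at the diagonal of $\Sp\times\Sp$, so scaling towards that diagonal produces a residue. This residue turns out to dominate the variance.

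Let $(\mathcal M,g)$ be a smooth globally hyperbolic spacetime of dimension four. By a \emph{region} we mean a nonempty, open, relatively compact, causally convex set $M\subset\mathcal M$ with the following property, which excludes caustics:
\begin{itemize}
\item[(H)] for all causally related $x\leq y$ in $\overline M$, the set $J^+(x)\cap J^-(y)$ is contained in a geodesically convex open set.
\end{itemize}
Examples are all bounded causally convex open subsets of Minkowski space, small causal diamonds in any $\mathcal M$, and thin slabs around a compact Cauchy surface. Nothing is assumed about $\partial M$.

\begin{theorem}[cf.\ Theorem \ref{thm:general}]\label{thm:1}
For every region $M$ there is a constant $0<\cc(M)<\infty$, given by \eqref{eq:c}, such that as $\rho\to\infty$,
\[
\Var S_\rho\sim\cc(M)\,\rho^{1/2}\log\rho,\qquad
\frac{S_\rho-\E S_\rho}{\sqrt{\Var S_\rho}}\longrightarrow\mathcal N(0,1)\quad\text{in law}.
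\]
\end{theorem}

In particular, $S_\rho$ does not stay within bounded distance of any deterministic quantity. In units of the discreteness scale the action is $\rho^{1/2}S_\rho$, and it fluctuates by $N^{3/4}\sqrt{\log N}$. Independent contributions from the $N$ points, as postulated in the ``everpresent $\Lambda$'' model \cite{ADGS}, would give $N^{1/2}$. No other finite choice of coefficients $c(n)$ lowers the order of the variance, see Corollary \ref{cor:layers}.

We say that $M$ has \emph{spacelike boundaries} if $M=\{t_->0\}\cap\{t_+<0\}$, where $t_\pm$ are smooth functions with timelike gradient which increase to the future.

\begin{theorem}[cf.\ \S\ref{ss:threshold}]\label{thm:2}
Let $M$ be a region with spacelike boundaries, and let $K=K(\rho)\leq\rho$ tend to infinity. Then $S_{\rho,K}-\E S_{\rho,K}\to0$ in probability if and only if
\begin{equation}\label{eq:threshold}
K^{5/2}\log K=o(\rho^2).
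\end{equation}
\end{theorem}

In terms of the discreteness length $l=\rho^{-1/4}$, the smearing length $K^{-1/4}$ must therefore be much larger than $l^{4/5}|\log l|^{1/10}$. Neither theorem uses or asserts anything about the limit of the mean. Other dimensions and regions with caustics are not treated here.

\subsection{Summary}
In \S\ref{s:geometry} we compare causal intervals with their flat models and scale them towards null geodesics. In \S\ref{s:residue} we expand the action in Wiener--It\^o chaoses, define the residue, and show that it gives the asymptotics of the second chaos. The higher chaoses are smaller by a logarithm. The first chaos is the only place where the particular values of $c(n)$ matter, and it is estimated in \S\ref{s:first}. The theorems are proved in \S\ref{s:proofs}.

\subsection{Bibliographical remarks}
For background on the action and its generalizations see \cite{DG,ASS,Surya}. Its fluctuations were studied numerically in two dimensions in \cite{BDS}. The closest earlier work is \cite{MYZ}, which decomposes the variance according to the types of correlation between intervals, with a view towards \cite{ADGS}. We use the chaos expansion of Last--Penrose \cite{LP} instead.

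From \cite{DW} we borrow the interpretation of residues as scaling anomalies, but no theorem. Our weighted scaling is the plane wave limit of Penrose \cite{Penrose}. Expansions of the volume of thin intervals appear in Belenchia--Benincasa--Dowker \cite{BBD} and Machet--Wang \cite{MW2}. The cancellation along the light cone which we exploit in \S\ref{s:first} is the one used for the mean d'Alembertian in \cite{Sorkin,BBD}. The Gaussian limit of a second chaos with concentrating kernel is a phenomenon known from Hall's work on $U$-statistics \cite{Hall}, and we derive it from the criterion of Peccati--Sol\'e--Taqqu--Utzet \cite{PSTU}.

\section{Scaling of causal intervals towards null geodesics}\label{s:geometry}

\subsection{Notation}
The signature is $(-,+,+,+)$. We put $Q=-g$ and $Q(X)=Q(X,X)$. We fix a unit timelike vector field, write tangent vectors as $(t,\bx)$ in local orthonormal frames adapted to it, and denote by $|\cdot|$ the Euclidean norm in these frames. Integrals over points of $\mathcal M$ refer to $d\mathrm{vol}_g$, and $\mathsf j(h)$ is the Jacobian of $\exp_z$ at $h\in T_z\mathcal M$.

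For $x\leq y$ let $I(x,y)=J^+(x)\cap J^-(y)$, and let $V=|I(x,y)|$ be its volume. In the convex sets of (H), the function $\Gamma(x,y)=Q(\exp_x^{-1}y)$ is smooth, and for $x\leq y$ it is the squared time separation. By compactness, finitely many compact subsets of these convex sets contain all the intervals with endpoints in a small neighbourhood of $\overline M$. The constants implicit in $\lesssim$ and $\asymp$ are uniform over such intervals and independent of $K$ and $\rho$.

\subsection{Comparison with the tangent space}
For $h_1,h_2\in T_x\mathcal M$ put
\[
E(h_1,h_2)=\Gamma(\exp_xh_1,\exp_xh_2)-Q(h_2-h_1).
\]
By the Gauss lemma, $E$ and $dE$ vanish when $h_1,h_2$ are linearly dependent. In particular $E$ vanishes to second order on each of the sets $h_1=0$ and $h_2=0$, so its second derivatives are $O(|h_1|^2+|h_2|^2)$. The same is true of $\partial_tE(th_1,h_2)|_{t=1}$. Taylor's formula in the component of the shorter vector orthogonal to the longer one gives
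\begin{equation}\label{eq:E}
|E(h_1,h_2)|+\big|\partial_tE(th_1,h_2)|_{t=1}\big|\lesssim|h_1\wedge h_2|^2 .
\end{equation}
Since $|\bx-\by|^2\leq2(1-\bx\cdot\by)$ for $|\bx|,|\by|\leq1$, bounded future causal vectors satisfy
\begin{equation}\label{eq:wedge}
|h_1\wedge h_2|^2\lesssim Q(h_1,h_2).
\end{equation}

If $z\in I(x,y)$ we always write
\[
x=\exp_z(-X),\qquad y=\exp_zY,\qquad W=X+Y,
\]
with $X,Y$ future causal.

\begin{lemma}\label{l:compare}
We have $\Gamma(x,y)\asymp Q(W)$. If $Q(W)>0$ and $\exp_zh\in I(x,y)$, then
\begin{equation}\label{eq:ball}
|Q(h)|+|Q(h,W)|\lesssim Q(W).
\end{equation}
That is, in the rest frame of $W$ the vector $h$ lies in a ball of radius $C\,Q(W)^{1/2}$.
\end{lemma}

\begin{proof}
The bound $\Gamma(x,y)\lesssim Q(W)$ follows from \eqref{eq:E} and \eqref{eq:wedge}. Conversely, for a fixed small $t>0$,
\[
\Gamma(x,y)\geq\Gamma(\exp_z(-tX),y)\geq t^2Q(X)+Q(Y)+(2t-Ct^2)Q(X,Y)\gtrsim Q(W).
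\]

Next let $Z=\exp_x^{-1}y$ and $\exp_xh_1\in I(x,y)$. Then $Q(h_1)\leq Q(Z)$ and
\[
0\leq\Gamma(\exp_x(th_1),y)\leq Q(Z)+t^2Q(h_1)-(2t-Ct^2)Q(h_1,Z),
\]
so $Q(h_1,Z)\lesssim Q(Z)$. Apply this to $z=\exp_xh_1$ and to $z'=\exp_zh=\exp_xh_2$. Working in the rest frame of $Z$ we get $Q(h_i,h_j)\lesssim Q(Z)$ for $i,j\in\{1,2\}$, and hence $|h_1\wedge h_2|^2\lesssim Q(Z)$. By \eqref{eq:E}, both
\[
Q(h)=\Gamma(z,z')\qquad\text{and}\qquad 2Q(h,X)=-\partial_t\Gamma(\exp_x(th_1),z')|_{t=1}
\]
are $O(Q(Z))$. Time reversal gives the same bound for $Q(h,Y)$, and $Q(Z)\asymp Q(W)$.
\end{proof}

\begin{lemma}[Overlaps]\label{l:overlap}
If two intervals $I,I'$ of positive volume contain $z$, then
\[
|I\cap I'|\lesssim\frac{Q(W)^2Q(W')}{Q(W,W')}.
\]
If $z$ is the past endpoint of both, or the future endpoint of both, then
\[
|I\cap I'|\lesssim\Big(\frac{Q(W)Q(W')}{Q(W,W')}\Big)^2 .
\]
\end{lemma}

\begin{proof}
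By \eqref{eq:ball} we have $|I|\lesssim Q(W)^2$ and $|I'|\lesssim Q(W')^2$. This settles the case where $Q(W)$ or $Q(W')$ is bounded below. Otherwise both intervals are close to null segments. By (H), causally related points are joined by a unique causal geodesic, so for $z'\in I\cap I'$ the vector $h=\exp_z^{-1}z'$ is the same in both convex sets.

In the rest frame of $W$, the vector $h$ lies in a ball of radius $CQ(W)^{1/2}$. It also lies in the slab $|Q(h,W')|\lesssim Q(W')$, whose width is $\lesssim Q(W')Q(W)^{1/2}/Q(W,W')$. This proves the first bound.

In the second case, $\pm h$ is future causal and $|Q(h,Z)|\lesssim1$ for $Z=W/Q(W)+W'/Q(W')$. This truncated cone has volume $\lesssim Q(Z)^{-2}$, and $Q(Z)\geq2Q(W,W')/(Q(W)Q(W'))$.
\end{proof}

\subsection{The weighted scaling}\label{ss:scaling}
Put $\ell=K^{-1/4}$. For $\omega\in\Sp$ let $k=(1,\omega)$ and $\bar k=\frac12(1,-\omega)$, so that $Q(k,\bar k)=1$. Let $\gamma(s)=\exp_z(sk)$. We introduce coordinates on $T_z\mathcal M$ by
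\begin{equation}\label{eq:h}
h=uk+\ell\xi+\ell^2v\bar k,\qquad\xi\in\omega^\perp\subset\R^3 .
\end{equation}
Letting $\ell\to0$ amounts to following the backward flow of the weighted Euler vector field $\xi\cdot\partial_\xi+2v\partial_v$, which vanishes on the null line $\R k$.

For an interval containing $z$, let $\omega$ be the spatial direction of $W$, and write
\begin{equation}\label{eq:XY}
X=ak+\ell\eta+\ell^2p\bar k,\qquad Y=bk-\ell\eta+\ell^2q\bar k,\qquad L=a+b,\qquad P=p+q.
\end{equation}
Here $a,b,p,q\geq0$, the variables $a,b$ are bounded, $\ell^2P\leq2L$, and $|\eta|^2\leq2\min(ap,bq)$. We have $W=Lk+\ell^2P\bar k$ and $Q(W)=2\ell^2LP$. Polar coordinates for $W$ give
\begin{equation}\label{eq:measure}
K^2\,dx\,dy=\ell^{-2}\big(L-\tfrac12\ell^2P\big)^2\,\mathsf j(-X)\mathsf j(Y)\,d\omega\,dm,\qquad dm=da\,db\,dp\,dq\,d\eta .
\end{equation}
For every $c_0>0$,
\begin{equation}\label{eq:dom}
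\int L\,e^{-c_0(LP)^2}\,dm\lesssim\iint\!\!\int_0^\infty L^2P^2e^{-c_0(LP)^2}\,dP\,da\,db\lesssim\iint\frac{da\,db}{a+b}<\infty .
\end{equation}
By \eqref{eq:ball}, the coordinates \eqref{eq:h} of a point of $I(x,y)$ satisfy
\begin{equation}\label{eq:bounded}
|u|\lesssim L,\qquad|v|\lesssim P,\qquad|\xi|^2\lesssim LP .
\end{equation}

For $a,b>0$ define symmetric maps $A,B,H$ of $\omega^\perp$ by
\[
\Hess_z\Gamma(\gamma(-a),\cdot)(\xi,\xi)=-2a\,A\xi\cdot\xi,\quad
\Hess_z\Gamma(\cdot,\gamma(b))(\xi,\xi)=-2b\,B\xi\cdot\xi,\quad H=A+B.
\]
The maps $A,B$ are the shape operators at $z$ of the light cones of $\gamma(-a)$ and $\gamma(b)$. By \eqref{eq:E}, $A=a^{-1}+O(1)$ and $B=b^{-1}+O(1)$. Put
\[
G_-=p-\frac{|\eta|^2}{2a}+v-\frac{\eta\cdot\xi}a-\frac12A\xi\cdot\xi,\qquad
G_+=q-\frac{|\eta|^2}{2b}-v-\frac{\eta\cdot\xi}b-\frac12B\xi\cdot\xi .
\]

\begin{lemma}[Scaling limit]\label{l:limit}
As $\ell\to0$ and $u\to0$, locally uniformly in the remaining variables,
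\begin{equation}\label{eq:G}
\ell^{-2}\Gamma(x,\exp_zh)\to2aG_-,\qquad\ell^{-2}\Gamma(\exp_zh,y)\to2bG_+ .
\end{equation}
Moreover $H\asymp\frac L{ab}\,\mathrm{Id}$. Consequently $G_-+G_+=w-\frac12H(\xi-\xi_0)\cdot(\xi-\xi_0)$, where
\begin{equation}\label{eq:w}
\xi_0=-\frac L{ab}H^{-1}\eta,\qquad
w=\Big(p-\frac{|\eta|^2}{2a}\Big)+\Big(q-\frac{|\eta|^2}{2b}\Big)+\frac12H\xi_0\cdot\xi_0 .
\end{equation}
If $w>0$, then $\ell^{-2}\Gamma(x,y)\to2Lw$.
\end{lemma}

\begin{proof}
We have $\Gamma(x,\exp_zh)=Q(X+h)+E(-X,h)$ and
\[
\ell^{-2}Q(X+h)=2(a+u)(p+v)-|\eta+\xi|^2 .
\]
Since $E$ vanishes to second order at $(-ak,uk)$, the quantity $\ell^{-2}E(-X,h)$ equals half the Hessian of $E$ at that point evaluated on $(-\eta,\xi)$, up to $O(\ell)$. At $u=0$ this Hessian involves only $\xi$, because $E$ vanishes to second order on $h_2=0$. This gives the first limit in \eqref{eq:G}, and the second is obtained in the same way.

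Take $\eta=0$ and $p=q=1$. If $H$ were not positive definite, the set $\{G_->0,\,G_+>0\}$ would be unbounded. Each of its points, with $u=0$, belongs to $I(x,y)$ for small $\ell$, which contradicts \eqref{eq:bounded}. So $H>0$. The uniform bounds on $H$ follow by compactness when $a,b$ are bounded below, and from $H=L/(ab)+O(1)$ otherwise.

Finally, the geodesic from $x$ to $y$ crosses $\{u=0\}$. By the reverse triangle inequality, $\Gamma(x,y)^{1/2}$ is therefore the maximum of $\Gamma(x,\cdot)^{1/2}+\Gamma(\cdot,y)^{1/2}$ over $I(x,y)\cap\{u=0\}$. By \eqref{eq:bounded} and \eqref{eq:G}, this maximum divided by $\ell$ tends to the maximum of $\sqrt{2aG_-}+\sqrt{2bG_+}$ over $G_\pm\geq0$, $G_-+G_+\leq w$. The latter is $\sqrt{2Lw}$.
\end{proof}

\subsection{Volume of thin intervals}

\begin{lemma}\label{l:volume}
Write $\exp_x^{-1}y=r(1,\by)$. Then $V(x,y)=\Upsilon\,\Gamma(x,y)^2$, where $\Upsilon$ is a positive function of $(x,r,\by)$ which is smooth up to $r=0$ and up to $|\by|=1$.
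\end{lemma}

\begin{proof}
Pull back $r^{-2}g$ by $h\mapsto\exp_x(rh)$. This gives a family of metrics which is smooth in $(x,r)$ and flat at $r=0$. It therefore suffices to show that $V/\Gamma^2$ is positive and depends smoothly on the endpoints and on the parameters of the metric, near a pair $x_0\leq y_0$ with $x_0\neq y_0$. For a timelike pair this is clear, since the two cones meet transversally and each of them is a fixed cone in normal coordinates at its vertex.

Let $x_0,y_0$ be joined by a null segment. For nearby pairs, $I(x,y)$ lies near this segment. By a partition of unity and time reversal, it suffices to study $\int_{I(x,y)}\chi$, where $\chi\geq0$ is supported near a point $z_0\neq y_0$ of the segment.

Let $y^t$ be the flow of a past directed timelike vector field, applied to $y$. Define $\varphi$ near the segment, away from $y_0$, by $\Gamma(\cdot,y^{\varphi})=0$. Put $w=\varphi(x)$ and $v=w-\varphi$. Then $w$ is a smooth positive multiple of $\Gamma(x,y)$, and locally $J^-(y)=\{v\leq w\}$ and $J^+(x)\subset\{v\geq0\}$.

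The light cone $\{v=0\}$ contains a null geodesic through $x$. The restriction of $\Gamma(x,\cdot)$ to this cone vanishes to second order along the geodesic. Its transversal Hessian is $-2g$ at $x$, and is $-2aH$ at later points by \eqref{eq:G}, so it is negative definite. The Morse lemma with parameters gives coordinates $(u,v,\zeta)\in\R\times\R\times\R^2$ near $z_0$ in which
\[
\Gamma(x,\cdot)=v\,\mu(u,v)-|\zeta|^2 .
\]
If $z_0\neq x_0$ then $\mu>0$. If $z_0=x_0$ then $\mu(x)=0$, and $\partial_u\mu\neq0$ because $\Hess_x\Gamma(x,\cdot)$ is nondegenerate. In that case we take $u=\mu$.

In both cases $I(x,y)$ is locally $\{0\leq v\leq w,\ \mu\geq0,\ |\zeta|^2\leq v\mu\}$. The mean of a smooth function over a disc is a smooth function of the squared radius. Hence
\[
\int_{I(x,y)}\chi=\int_0^wv\int_{\mu\geq0}\mu\,\tilde\chi(u,v)\,du\,dv
\]
with $\tilde\chi$ smooth. This is $w^2$ times a smooth function. At $w=0$ that function is nonnegative, and it is positive if $\chi$ does not vanish on the segment.
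\end{proof}

Lemmas \ref{l:compare}, \ref{l:limit} and \ref{l:volume} show that in the coordinates \eqref{eq:XY},
\begin{equation}\label{eq:KV}
KV\asymp(LP)^2,\qquad KV\to\kappa w^2\quad(\ell\to0),\qquad\kappa:=4L^2\,\Upsilon(\gamma(-a),\gamma(b))\asymp L^2 .
\end{equation}

\section{Chaos expansion and residue on the celestial sphere}\label{s:residue}

\subsection{The kernels}
Let $T=\eps^2\sum_{x\prec y}c_\eps(n(x,y))$ and
\[
F(t)=e^{-t}\sum_ic(i)\frac{t^i}{i!}=\Big(1-9t+8t^2-\frac43t^3\Big)e^{-t}.
\]
We record that
\begin{equation}\label{eq:mellin}
\int_0^\infty t^{s-1}F(t)\,dt=(1-2s)(1-s)\Big(1-\frac{2s}3\Big)\int_0^\infty t^{s-1}e^{-t}dt,\qquad
|F^{(j)}(t)|\lesssim1.1^je^{-0.9t}.
\end{equation}

Let $D_z$ be the change of a functional when the point $z$ is added to the sprinkling. By \cite{LP}, every square integrable functional $G$ has the orthogonal expansion
\[
G-\E G=\sum_{j\geq1}\frac1{j!}\mathbb I_j(\E D^jG),\qquad\Var G=\sum_{j\geq1}\frac{\rho^j}{j!}\int_{M^j}\big(\E D_{z_1}\cdots D_{z_j}G\big)^2,
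\]
where $\mathbb I_j$ is the $j$-fold compensated Poisson integral.

A pair $x\prec y$ contributes to $D_{z_1}\cdots D_{z_j}T$ only if each $z_i$ is either one of its endpoints or lies between them. If $n$ is Poisson with mean $\rho V$, then $\E c_\eps(n)=F(KV)$, so the $i$-th forward difference of $c_\eps$ at $n$ has mean $\eps^iF^{(i)}(KV)$. The Mecke formula therefore gives $\E D^jT=\eps^jf_j$, with $f_j=f_j^\circ+f_j^-+f_j^++f_j^\bullet$ and
\begin{align*}
f_j^\circ&=K^2\iint_{x\leq y}F^{(j)}(KV(x,y))\prod_{i}1_{I(x,y)}(z_i)\,dx\,dy,\\
f_j^-&=K\sum_{i}\int_{y\geq z_i}F^{(j-1)}(KV(z_i,y))\prod_{i'\neq i}1_{I(z_i,y)}(z_{i'})\,dy,\\
f_j^\bullet&=\sum_{i\neq i'}1_{z_i\leq z_{i'}}\,F^{(j-2)}(KV(z_i,z_{i'}))\prod_{i''\neq i,i'}1_{I(z_i,z_{i'})}(z_{i''}).
\end{align*}
Here $x,y$ range over $M$, and $f_j^+$ is the time reverse of $f_j^-$. These kernels depend on $K$ but not on $\rho$. With the notation $\|f\|_K^2=\frac{K^j}{j!}\int_{M^j}f^2$ we obtain
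\begin{equation}\label{eq:var}
\Var S_{\rho,K}=\frac8{3K}\Big(\eps\|1-f_1\|_K^2+\sum_{j\geq2}\eps^j\|f_j\|_K^2\Big).
\end{equation}

\subsection{Terms without a logarithm}

\begin{proposition}\label{p:small}
We have
\[
\sum_{j\geq3}\|f_j^\circ\|_K^2+\sum_{j\geq2}\big(\|f_j^-\|_K^2+\|f_j^+\|_K^2+\|f_j^\bullet\|_K^2\big)\lesssim K^{3/2}.
\]
\end{proposition}

\begin{proof}
For two intervals put $O=K|I\cap I'|$. Almost everywhere, at most one term is nonzero in the sums defining $f_j^-$ and $f_j^\bullet$. Hence
\begin{align}
\|f_j^\circ\|_K^2&=K^4\int\frac{O^j}{j!}F^{(j)}(KV)F^{(j)}(KV')\,dx\,dy\,dx'dy',\label{eq:norm}\\
\|f_j^-\|_K^2&=K^3\int\frac{O^{j-1}}{(j-1)!}F^{(j-1)}(KV)F^{(j-1)}(KV')\,dx\,dy\,dy',\notag\\
\|f_j^\bullet\|_K^2&=K^2\int\frac{(KV)^{j-2}}{(j-2)!}F^{(j-2)}(KV)^2\,dx\,dy,\notag
\end{align}
where $x'=x$ in the second line. Since $O\leq\frac12(KV+KV')$, \eqref{eq:mellin} gives, for each fixed $i$,
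\[
\sum_{j\geq i}\frac{O^j}{j!}\big|F^{(j)}(KV)F^{(j)}(KV')\big|\lesssim O^ie^{-(KV+KV')/4}.
\]

In the first line, write one factor $O$ as $K\int1_{I\cap I'}(z)\,dz$, and use the coordinates \eqref{eq:XY} at $z$ for both intervals. Let $\theta$ be the angle between $\omega$ and $\omega'$. Then $Q(W,W')\geq LL'Q(k,k')=LL'(1-\cos\theta)$. Lemma \ref{l:overlap} and the bound $O\leq KV$ give
\begin{equation}\label{eq:O}
O\lesssim(1+LP+L'P')^3\,\big(1+LL'\theta^2/\ell^2\big)^{-1}.
\end{equation}
Moreover
\begin{equation}\label{eq:angle}
\int_{\Sp}\big(1+LL'\theta^2/\ell^2\big)^{-2}d\omega'\lesssim\frac{\ell^2}{LL'} .
\end{equation}
The polynomial factor in \eqref{eq:O} is absorbed by the exponential. By \eqref{eq:measure}, \eqref{eq:KV} and \eqref{eq:dom},
\[
\sum_{j\geq3}\|f_j^\circ\|_K^2\lesssim K\ell^{-4}\ell^2\Big(\int Le^{-c_0(LP)^2}dm\Big)^2\lesssim K^{3/2}.
\]

In the second line take $z=x$, so that $Y=Lk+\ell^2P\bar k$ and $K\,dy\lesssim\ell^{-2}L^2\,dL\,dP\,d\omega$. The second part of Lemma \ref{l:overlap} gives $O\lesssim(1+LP+L'P')^4(1+LL'\theta^2/\ell^2)^{-2}$. By \eqref{eq:angle}, the sum over $j\geq2$ is
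\[
\lesssim K\ell^{-2}\Big(\iint Le^{-c_0(LP)^2}dL\,dP\Big)^2\lesssim K^{3/2}.
\]
The same holds for $f_j^+$. The sum of the third line is $\lesssim K^2\iint e^{-KV/2}dx\,dy\lesssim K\ell^{-2}$.
\end{proof}

\subsection{Definition of the residue}
For $z\in M$ and $\omega\in\Sp$, the geodesic $\gamma(s)$ lies in $M$ precisely for $s$ in an interval $(-a_*,b_*)$. Put
\[
\Theta_{w,H}(\xi)=\Big(w-\frac12H\xi\cdot\xi\Big)_+,\qquad\varpi(a,b)=a^2b^2\,\mathsf j(-ak)\,\mathsf j(bk)\det H\asymp L^2,
\]
and define a function on the plane $\omega^\perp$ by
\begin{equation}\label{eq:Psi}
\Psi_{z,\omega}(\xi)=\int_0^{a_*}\!\!\int_0^{b_*}\varpi(a,b)\int_0^\infty F''(\kappa w^2)\,(\Theta_{w,H}*\Theta_{w,H})(\xi)\,dw\,db\,da .
\end{equation}

To motivate the next definition, let $R_{\omega\omega'}$ be the reflection of $\R^3$ which exchanges $\omega$ and $\omega'$. We will see that two families of intervals through $z$, with directions $\omega$ and $\omega'$, are correlated through the kernel
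\[
\mathcal K_z(\omega,\omega')=\frac{\langle\Psi_{z,\omega},\Psi_{z,\omega'}\circ R_{\omega\omega'}\rangle_{L^2}}{1-\omega\cdot\omega'} .
\]
Use polar coordinates $(\theta,\phi)$ for $\omega'$ around $\omega$, and scale towards the diagonal with the Euler vector field $\theta\partial_\theta$. Then $R_{\omega\omega'}$ tends to the reflection $R_\phi$ of $\omega^\perp$ which reverses the direction $\phi$. Wherever $\Psi$ is continuous in $\omega$, the form $\mathcal K_z\,d\omega'$ tends to the scale invariant form
\[
2\langle\Psi_{z,\omega},\Psi_{z,\omega}\circ R_\phi\rangle\,\frac{d\theta}\theta\,d\phi .
\]
Following \cite{DW}, we contract it with the Euler vector field and integrate over a circle.

\begin{definition}
Let $\overline\Psi_{z,\omega}$ be the average of $\Psi_{z,\omega}$ over rotations of $\omega^\perp$.We set
\[
\res(z,\omega)=2\int_0^{2\pi}\langle\Psi_{z,\omega},\Psi_{z,\omega}\circ R_\phi\rangle\,d\phi=4\pi\big\|\overline\Psi_{z,\omega}\big\|_{L^2}^2,
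\]
and
\begin{equation}\label{eq:c}
\cc(M)=\frac13\int_M\int_{\Sp}\res(z,\omega)\,d\omega\,dz .
\end{equation}
\end{definition}

\begin{lemma}\label{l:positive}
The function $\res$ is bounded and everywhere positive. Hence $0<\cc(M)<\infty$.
\end{lemma}

\begin{proof}
We have $\Theta_{w,H}*\Theta_{w,H}\lesssim w^3ab/L$. For $i\geq0$ its moment against $|\xi|^{2i}$ equals $w^{4+i}C_i(H)$, with $0<C_i(H)\asymp(ab/L)^{2+i}$. Use $\kappa\asymp L^2$, $\varpi\asymp L^2$ and $ab\leq L^2$. Then $|\Psi|$ and each moment of $|\Psi|$ are bounded by a constant times $\iint L^{-1}da\,db<\infty$. So $\res$ is bounded, and by Fubini,
\[
\int|\xi|^{2i}\,\overline\Psi\,d\xi=\Big(\iint\varpi\,C_i(H)\,\kappa^{-(5+i)/2}\,da\,db\Big)\int_0^\infty F''(w^2)w^{4+i}\,dw .
\]
The first factor is positive. Integrating by parts twice, the second factor equals
\[
\frac{(i+1)(i+3)}8\int_0^\infty t^{(i-1)/2}F(t)\,dt .
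\]
For $i=3$ this is $-3$ by \eqref{eq:mellin}. Thus $\overline\Psi\neq0$.
\end{proof}

\begin{remark}
In Minkowski space $H=\frac L{ab}\mathrm{Id}$, $\varpi=L^2$ and $\kappa=\frac\pi6L^2$. It follows that $\cc(tM)=t^6\cc(M)$. The constant is therefore not proportional to the volume: it depends on the lengths of the null chords of $M$.
\end{remark}

\subsection{Residue computation}

\begin{proposition}\label{p:main}
As $K\to\infty$, $\ \|f_2^\circ\|_K^2\sim\frac38\,\cc(M)\,K^{3/2}\log K$.
\end{proposition}

\begin{proof}
\step1 In \eqref{eq:norm} with $j=2$, write one factor $O$ as an integral over $z$, as before. Put
\[
\widehat O=\ell^{-2}(1-\cos\theta)\,O,\qquad
\beta=1_M(x)1_M(y)\,F''(KV)\big(L-\tfrac12\ell^2P\big)^2\mathsf j(-X)\mathsf j(Y).
\]
Since $d\omega'/(1-\cos\theta)=\cot(\theta/2)\,d\theta\,d\phi$, formula \eqref{eq:measure} gives
\begin{equation}\label{eq:main}
\|f_2^\circ\|_K^2=\frac{K^{3/2}}2\int_M\int_{\Sp}\int_0^{2\pi}\!\!\int_0^\pi\Big(\iint\beta\beta'\,\widehat O\,dm\,dm'\Big)\cot\frac\theta2\,d\theta\,d\phi\,d\omega\,dz .
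\end{equation}
By \eqref{eq:O} and \eqref{eq:KV},
\begin{equation}\label{eq:majorant}
|\beta\beta'\widehat O|\lesssim LL'e^{-c_0(LP)^2-c_0(L'P')^2},
\end{equation}
and the right side is integrable by \eqref{eq:dom}. Hence the angles $\theta\geq1$ contribute $O(K^{3/2})$. So do the angles $\theta\leq\ell$, because $\widehat O\lesssim(\theta/\ell)^2KV$.

For the remaining angles put $\theta=\ell^s$ with $0<s<1$. Then $\cot(\theta/2)\,d\theta$ becomes $\theta\cot(\theta/2)\log(1/\ell)\,ds$, and $\theta\cot(\theta/2)$ is bounded and tends to $2$. We identify $\omega'^\perp$ with $\omega^\perp$ by parallel transport on $\Sp$. By \eqref{eq:majorant}, it remains to find the pointwise limit of $\beta\beta'\widehat O$ with $s$ and all the other variables fixed. In this limit $\theta\to0$ and $\ell/\theta\to0$.

\step2 For $\xi\in\omega^\perp$ put
\[
\xi_*=\xi+\frac{\xi\cdot\omega'}{1-\cos\theta}\,k .
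\]
The map $\xi\mapsto\xi_*$ is an isometry onto the plane $Q$-orthogonal to $k$ and $k'$. One checks that $\xi_*\equiv R_{\omega\omega'}\xi$ modulo $k'$. Parametrize $T_z\mathcal M$ by
\[
h=\frac{\ell^2}{1-\cos\theta}\,(v'k+vk')+\ell\xi_*,\qquad dh=\frac{\ell^6}{1-\cos\theta}\,dv\,dv'd\xi .
\]
Thus $\widehat O$ is the integral of $\mathsf j(h)\,dv\,dv'd\xi$ over $\exp_z^{-1}(I\cap I')$.

The coordinates \eqref{eq:h} of $h$ with respect to $\omega$ are $v$, $\xi+O(\ell|v|/\theta)$, and $u$. Those with respect to $\omega'$ are $v'$, $R_{\omega\omega'}\xi+O(\ell|v'|/\theta)$, and $u'$. By \eqref{eq:bounded}, the variables $(v,v',\xi)$ stay bounded on $I\cap I'$. Hence $u,u'=O(\ell/\theta)\to0$ and $\mathsf j(h)\to1$ there.

By Lemma \ref{l:limit}, the indicator of $I$ converges almost everywhere to that of $\{G_-\geq0,\,G_+\geq0\}$. For fixed $\xi$, this set is an interval in $v$ of length $\Theta_{w,H}(\xi-\xi_0)$. The same holds for $I'$, with the variable $v'$. Therefore
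\[
\widehat O\to\int\Theta_{w,H}(\xi-\xi_0)\,\Theta_{w',H'}(R_\phi\xi-\xi_0')\,d\xi .
\]

\step3 The boundary $\partial M$ has measure zero, being contained in the achronal boundaries $\partial I^\pm(M)$. The map $(z,\omega,t)\mapsto\gamma(t)$ is a submersion for $t\neq0$. So for almost all values of the variables, none of the limiting endpoints lies on $\partial M$. By \eqref{eq:KV},
\[
\beta\to\beta_0:=1_{a<a_*}1_{b<b_*}\,F''(\kappa w^2)\,L^2\,\mathsf j(-ak)\,\mathsf j(bk),
\]
and similarly for $\beta'$, with the same $\omega$.

Now change variables by \eqref{eq:w}. We have $L^2d\eta=a^2b^2\det H\,d\xi_0$. The two brackets in \eqref{eq:w} range over all nonnegative numbers with sum $w-\frac12H\xi_0\cdot\xi_0$. Hence $dp\,dq$ pushes forward to $\Theta_{w,H}(\xi_0)\,dw$, and
\[
\int\beta_0\,\Theta_{w,H}(\xi-\xi_0)\,dm=\Psi_{z,\omega}(\xi).
\]
So the inner integral in \eqref{eq:main} tends to $\langle\Psi_{z,\omega},\Psi_{z,\omega}\circ R_\phi\rangle$. By dominated convergence,
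\[
\|f_2^\circ\|_K^2\sim\frac12K^{3/2}\log(1/\ell)\int_M\int_{\Sp}\res(z,\omega)\,d\omega\,dz .
\]
Since $\log(1/\ell)=\frac14\log K$, the proposition follows.
\end{proof}

\section{The first chaos}\label{s:first}

Estimating $f_1$ by absolute values only gives $|f_1|\lesssim K^{1/2}$, which would overwhelm Proposition \ref{p:main}. We use the zero of \eqref{eq:mellin} at $s=\frac12$, in the form
\begin{equation}\label{eq:cancel}
\int_0^\infty F(\tau^2)\,d\tau=0,\qquad\int_0^\infty\tau^2F'(\tau^2)\,d\tau=-\frac12\int_0^\infty F(\tau^2)\,d\tau=0 .
\end{equation}

\begin{proposition}\label{p:first}
For every region, $\|f_1\|_{L^2(M)}\lesssim K^{1/4}$. If $M$ has spacelike boundaries, then $\sup_M|f_1|\lesssim\log K$ for $K\geq2$.
\end{proposition}

\subsection{Averages over light cones}
The following lemma controls the effect of an irregular boundary. Let $\Sigma_r$ be the $r$-neighbourhood of $\partial M$ for an auxiliary Riemannian metric. Put
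\[
\mathcal Af(z)=\int_{\Sp}\int f(\exp_z(sk))\,|s|\,ds\,d\omega,
\]
where $s$ ranges over the values for which the segment from $z$ stays in a fixed small neighbourhood of $\overline M$.

\begin{lemma}\label{l:cone}
We have $\|\mathcal A1_{\Sigma_r}\|_{L^2(M)}\lesssim r$.
\end{lemma}

\begin{proof}
We use two standard facts about the retarded and advanced Green operators $G$ of $\Box_g$. They map $H^{-1}_{\rm comp}$ continuously to $L^2_{\rm loc}$ \cite[\S6.5]{DH}. Near pairs of points whose interval lies in a convex set, their kernels are the sum of a bounded function and a smooth nonvanishing multiple of $\delta_0(\Gamma)$ on the appropriate half of the cone \cite[Ch.~4]{Friedlander}.

The measure $|s|\,ds\,d\omega$ is comparable to $\delta_0(\Gamma)$. Localizing both variables, we obtain $\|\mathcal Af\|_{L^2(M)}\lesssim\|f\|_{H^{-1}}+\|f\|_{L^1}$ for $f\geq0$ of small support.

Achronal boundaries are locally Lipschitz graphs $t=t_0(\bx)$. So $\Sigma_r$ is covered by finitely many local strips $|t-t_0(\bx)|\leq Cr$. The indicator $f$ of such a strip has $\|f\|_{L^1}\lesssim r$. For every test function $\psi$ it satisfies
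\[
\Big|\int f\psi\Big|\lesssim r\int\sup_t|\psi(t,\bx)|\,d\bx\lesssim r\|\psi\|_{H^1},
\]
so $\|f\|_{H^{-1}}\lesssim r$ as well.
\end{proof}

\subsection{Proof of Proposition \ref{p:first}}
We begin with
\[
f_1^\circ(z)=K^2\iint_{x\leq z\leq y}1_M(x)1_M(y)\,F'(KV)\,dx\,dy .
\]
The letters $a,b,p,q,\omega$ are given a new meaning in this proof.

\step1 Write $X=a\sigma_-(1,\bx)$ and $Y=b\sigma_+(1,\by)$, with $|\bx|,|\by|\leq1$. For a general region we take $\sigma_\pm=1$. For spacelike boundaries we take $a=t_-(z)-t_-(x)$ and $b=t_+(y)-t_+(z)$. In that case $\sigma_-(z,a,\bx)$ and $\sigma_+(z,b,\by)$ are smooth and positive up to $a=0$ and $b=0$, and $1_M(x)1_M(y)$ depends only on $(z,a,b)$.

By symmetry we may assume that $\delta:=a/b\leq1$. The part $b\leq\ell$ contributes $O(K^2\ell^8)=O(1)$, so let $b\geq\ell$. Write
\[
\by=\sqrt{1-\delta q}\;\omega,\qquad\bx=\sqrt{1-p}\;\exp^{\Sp}_\omega\zeta,\qquad\Phi=\frac{V^{1/2}}{ab},\qquad\lambda=\frac{ab}{\ell^2}.
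\]
Then $KV=(\lambda\Phi)^2$ and $dx\,dy=a^3b^3\delta\,da\,db\,d\omega\,d\nu$, where the measure $\nu$ has a bounded density with respect to $dp\,dq\,d\zeta$, smooth near the origin. We have
\[
\frac{Q(W)}{ab}=\delta\sigma_-^2\,p+\sigma_+^2\,q+\sigma_-\sigma_+\big(p+\delta q+|\bx-\by|^2\big).
\]
Moreover $E(-X,Y)/(a^2b^2)$ is smooth, and $b^{-1}\exp_x^{-1}y$ is smooth and nonzero. By Lemma \ref{l:volume}, $\Phi$ is therefore smooth near $p=q=0$, $\zeta=0$, jointly with the parameters $(z,\omega,b,\delta)$ and up to $b=0$ and $\delta=0$. By Lemma \ref{l:compare},
\begin{equation}\label{eq:Phi}
\Phi\asymp p+q+|\zeta|^2 .
\end{equation}

\step2 Substitute $(p,q,\zeta)\to(t^2p,t^2q,t\zeta)$. By \eqref{eq:Phi}, the function $t^{-2}\Phi$ extends smoothly to $t=0$. Its value there is a linear form in $p,q$ with positive coefficients, plus a positive definite quadratic form in $\zeta$. The level set $\{t^{-2}\Phi=1\}$ is thus transversal to the faces and to the edge of $\{p,q\geq0\}$ for small $t$. Hence $t^{-6}\nu\{\Phi\leq t^2\}$ is a smooth function of $t$. It is even, because of the symmetry $(t,\zeta)\to(-t,-\zeta)$. For some small $\tau_0>0$ we conclude that
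\[
\nu\{\Phi\leq\min(\tau,\tau_0)\}=C_0\tau^3+O(\tau^4)\qquad\text{for all }\tau>0,
\]
with $C_0$ bounded and the remainder uniform in the parameters. Integrate by parts in $\tau$. The term $C_0\tau^3$ drops out by \eqref{eq:cancel}, so
\begin{equation}\label{eq:gain}
\int_{\Phi\leq\tau_0}F'(\lambda^2\Phi^2)\,d\nu=O(\lambda^{-4}).
\end{equation}
By \eqref{eq:Phi} we also have $\nu\{\Phi\leq\tau\}\lesssim\tau^3$ for all $\tau$. Together with $|F'(t)|\lesssim t^{-2}$, this shows that the part $\Phi>\tau_0$ is $O(\lambda^{-4})$ in absolute value.

Let $x_0,y_0$ be the points with the same $(a,b,\omega)$ and with $p=q=0$, $\zeta=0$. On $\{\Phi\leq\tau_0\}$ replace $1_M(x)1_M(y)$ by $1_M(x_0)1_M(y_0)$, which is constant in the $\nu$-integral. By \eqref{eq:gain}, the modified integral is bounded by a constant times
\[
K^2\iint_{a\leq b,\ b\geq\ell}a^3b^3\delta\,\lambda^{-4}\,da\,db=\iint_{a\leq b,\ b\geq\ell}\frac{da\,db}{b^2}\lesssim\log K .
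\]
For spacelike boundaries the replacement changes nothing, so $|f_1^\circ|\lesssim\log K$.

\step3 For a general region we estimate the error of the replacement. Consider the set where $\Phi\leq\tau_0$ and $\lambda\Phi\leq2^n$. It has $\nu$-measure $\lesssim8^n\lambda^{-3}$. On it, the distances from $x$ to $x_0$ and from $y$ to $y_0$ are $\lesssim a\sqrt\Phi\leq2^{n/2}\ell\sqrt\delta$. An error can therefore occur only if $x_0$ or $y_0$ lies in $\Sigma_{r_n\sqrt\delta}$, where $r_n=C2^{n/2}\ell$. If $\tau_0$ is small, the segments from $z$ to $x_0$ and to $y_0$ then stay close to $\overline M$. Now
\[
K^2a^3b^3\delta\,\lambda^{-3}=\ell^{-2}\delta,\qquad\delta\,da\,db=a\,da\,\frac{d\delta}\delta=b\,db\;\delta\,d\delta .
\]
Summing over dyadic shells in $\lambda\Phi$ and using the decay of $F'$, we bound the error by a constant times
\[
\ell^{-2}\sum_{n\geq0}8^ne^{-c_04^n}\int_0^1\mathcal A1_{\Sigma_{r_n\sqrt\delta}}(z)\,\frac{d\delta}\delta .
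\]
By Lemma \ref{l:cone}, the $L^2(M)$ norm of this expression is $\lesssim\ell^{-1}=K^{1/4}$.

\step4 It remains to treat $f_1^-(z)=K\int_{y\geq z}1_M(y)F(KV(z,y))\,dy$ and its time reverse. Again $b\leq\ell$ contributes $O(1)$. For $b\geq\ell$ put $q=1-|\by|^2$, $\Phi=V^{1/2}/b^2\asymp q$ and $\lambda=b^2/\ell^2$. Then $dy=b^3\,db\,d\omega\,d\nu$, and $\nu\{\Phi\leq\tau\}=C_0\tau+O(\tau^2)$.

With the indicator frozen at $q=0$, the first identity in \eqref{eq:cancel} gives the bound $K\int_{b\geq\ell}b^3\lambda^{-2}db\lesssim\log K$. For spacelike boundaries there is no other term. In general, on $\{\lambda\Phi\leq2^n\}$ the point $y$ has been moved by $\lesssim2^n\ell^2/b\leq2^n\ell$, and $Kb^3\lambda^{-1}=\ell^{-2}b$. So the error is
\[
\lesssim\ell^{-2}\sum_{n\geq0}2^ne^{-c_04^n}\mathcal A1_{\Sigma_{C2^n\ell}}(z),
\]
whose $L^2(M)$ norm is again $\lesssim\ell^{-1}$. \qed

\section{Variance, limit law and concentration threshold}\label{s:proofs}

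\subsection{Variance and limit law}
Put $\mathsf r(K)=\log^2K$ if $M$ has spacelike boundaries, and $\mathsf r(K)=K^{1/2}$ otherwise.

\begin{theorem}\label{thm:general}
Let $M$ be a region. As $K\to\infty$, uniformly in $\rho\geq K$,
\begin{equation}\label{eq:general}
\Var S_{\rho,K}=\big(\cc(M)+o(1)\big)\,\eps^2K^{1/2}\log K+O\big(\eps\,\mathsf r(K)\big).
\end{equation}
If moreover $\mathsf r(K)=o(\eps K^{1/2}\log K)$, then $(S_{\rho,K}-\E S_{\rho,K})/\sqrt{\Var S_{\rho,K}}$ converges in law to $\mathcal N(0,1)$.
\end{theorem}

Theorem \ref{thm:1} is the case $\eps=1$, combined with Lemma \ref{l:positive}.

\begin{proof}
Formula \eqref{eq:general} follows from \eqref{eq:var} and Propositions \ref{p:small}, \ref{p:main} and \ref{p:first}. Under the additional hypothesis, these propositions also show that $S_{\rho,K}-\E S_{\rho,K}$ is a constant multiple of $\mathbb I_2(f)$ with $f=f_2^\circ$, up to an error whose variance is $o(\Var S_{\rho,K})$.

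Let $\mu=\rho\,d\mathrm{vol}_g$ on $M$. We use the following case of \cite[Thm.~4.2]{PSTU}. For bounded symmetric $f$, the Wasserstein distance from the normalized variable $\mathbb I_2(f)$ to $\mathcal N(0,1)$ is at most an absolute constant times $\|f\|_{L^2(\mu^2)}^{-2}(U_1+U_2+U_3)^{1/2}$, where
\[
U_1=\iint f^4d\mu^2,\qquad U_2=\int\Big(\int f^2d\mu\Big)^2d\mu,\qquad
U_3=\iint\Big(\int f(z_1,z)f(z,z_2)\,d\mu(z)\Big)^2d\mu^2 .
\]

By \eqref{eq:measure}, \eqref{eq:dom} and \eqref{eq:KV}, we have $K^2\iint_{x\leq z\leq y}(1+KV)|F''(KV)|\,dx\,dy\lesssim K^{1/2}$ for every $z$. Hence
\[
\sup|f|\lesssim K^{1/2},\qquad\sup_{z_1}\int|f(z_1,z)|\,d\mu(z)\lesssim\eps^{-1}K^{1/2}.
\]
These bounds, together with Schur's test for $U_3$, give $U_i\lesssim\eps^{-2}K\|f\|_{L^2(\mu^2)}^2$ for $i=1,2,3$. On the other hand $\|f\|^2_{L^2(\mu^2)}\asymp\eps^{-2}K^{3/2}\log K$ by Proposition \ref{p:main}. The Wasserstein distance is therefore $O(K^{-1/4})$.
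\end{proof}

\subsection{The threshold}\label{ss:threshold}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Condition \eqref{eq:threshold} says that $\eps^2K^{1/2}\log K\to0$. If it holds, then also $\eps\log^2K\to0$, and the variance tends to zero by \eqref{eq:general}.

If it fails, then $\eps^2K^{1/2}\log K$ is bounded below along a subsequence. Along that subsequence $\eps\gtrsim K^{-1/4}(\log K)^{-1/2}$, so $\log^2K=o(\eps K^{1/2}\log K)$. By Theorem \ref{thm:general}, the variable $S_{\rho,K}-\E S_{\rho,K}$ is then asymptotically Gaussian with variance bounded below. It does not tend to zero in probability.
\end{proof}

\subsection{Other coefficients}
The lower bound on the variance also applies to actions built from any other finite number of layers, such as those associated with the operators of \cite{ASS}.

\begin{corollary}\label{cor:layers}
Let $M$ be a region. In \eqref{eq:S}, replace $c$ by any nonzero finitely supported real sequence, and replace $N$ by any multiple of $N$. Then there is $\cc'>0$ such that $\Var S_{\rho,K}\geq\cc'\,K^{5/2}\rho^{-2}\log K$ for all large $K$ and all $\rho\geq K$.
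\end{corollary}

\begin{proof}
The function $F$ is still a nonzero polynomial times $e^{-t}$, so the derivative bound in \eqref{eq:mellin} persists. The proofs of Propositions \ref{p:small} and \ref{p:main} use nothing else about $F$. The Mellin transform of $F$ is a nonzero polynomial times the Euler Gamma function, so it is nonzero at $(i+1)/2$ for some integer $i\geq0$. The proof of Lemma \ref{l:positive} works with this $i$. It remains to keep only the term $j=2$ in \eqref{eq:var}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADGS} M.~Ahmed, S.~Dodelson, P.~B.~Greene, R.~D.~Sorkin, \emph{Everpresent $\Lambda$}, Phys. Rev. D \textbf{69} (2004), 103523.

\bibitem{ASS} S.~Aslanbeigi, M.~Saravani, R.~D.~Sorkin, \emph{Generalized causal set d'Alembertians}, JHEP \textbf{06} (2014), 024.

\bibitem{BBD} A.~Belenchia, D.~M.~T.~Benincasa, F.~Dowker, \emph{The continuum limit of a 4-dimensional causal set scalar d'Alembertian}, Class. Quantum Grav. \textbf{33} (2016), 245018.

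\bibitem{BD} D.~M.~T.~Benincasa, F.~Dowker, \emph{The scalar curvature of a causal set}, Phys. Rev. Lett. \textbf{104} (2010), 181301.

\bibitem{BDS} D.~M.~T.~Benincasa, F.~Dowker, B.~Schmitzer, \emph{The random discrete action for 2-dimensional spacetime}, Class. Quantum Grav. \textbf{28} (2011), 105018.

\bibitem{BLMS} L.~Bombelli, J.~Lee, D.~Meyer, R.~D.~Sorkin, \emph{Space-time as a causal set}, Phys. Rev. Lett. \textbf{59} (1987), 521--524.

\bibitem{BDJS} M.~Buck, F.~Dowker, I.~Jubb, S.~Surya, \emph{Boundary terms for causal sets}, Class. Quantum Grav. \textbf{32} (2015), 205004.

\bibitem{DW} N.~V.~Dang, M.~Wrochna, \emph{Dynamical residues of Lorentzian spectral zeta functions}, J. \'Ec. polytech. Math. \textbf{9} (2022), 1245--1292.

\bibitem{Dowker} F.~Dowker, \emph{Boundary contributions in the causal set action}, arXiv:2007.13206.

\bibitem{DG} F.~Dowker, L.~Glaser, \emph{Causal set d'Alembertians for various dimensions}, Class. Quantum Grav. \textbf{30} (2013), 195016.

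\bibitem{DLL} F.~Dowker, R.~Liu, D.~Lloyd-Jones, \emph{Timelike boundary and corner terms in the causal set action}, Class. Quantum Grav. \textbf{42} (2025), 205006.

\bibitem{DH} J.~J.~Duistermaat, L.~H\"ormander, \emph{Fourier integral operators. II}, Acta Math. \textbf{128} (1972), 183--269.

\bibitem{Friedlander} F.~G.~Friedlander, \emph{The wave equation on a curved space-time}, Cambridge University Press, 1975.

\bibitem{Hall} P.~Hall, \emph{Central limit theorem for integrated square error of multivariate nonparametric density estimators}, J. Multivariate Anal. \textbf{14} (1984), 1--16.

\bibitem{LP} G.~Last, M.~D.~Penrose, \emph{Poisson process Fock space representation, chaos expansion and covariance inequalities}, Probab. Theory Related Fields \textbf{150} (2011), 663--690.

\bibitem{MW} L.~Machet, J.~Wang, \emph{On the continuum limit of Benincasa--Dowker--Glaser causal set action}, arXiv:2007.13192.

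\bibitem{MW2} L.~Machet, J.~Wang, \emph{On the horizon entropy of a causal set}, arXiv:2012.06212.

\bibitem{MYZ} H.~Moradi, Y.~K.~Yazdi, M.~Zilh\~ao, \emph{Fluctuations and correlations in causal set theory}, Class. Quantum Grav. \textbf{42} (2025).

\bibitem{PSTU} G.~Peccati, J.~L.~Sol\'e, M.~S.~Taqqu, F.~Utzet, \emph{Stein's method and normal approximation of Poisson functionals}, Ann. Probab. \textbf{38} (2010), 443--478.

\bibitem{Penrose} R.~Penrose, \emph{Any space-time has a plane wave as a limit}, in: Differential geometry and relativity, Reidel, 1976, 271--275.

\bibitem{Sorkin} R.~D.~Sorkin, \emph{Does locality fail at intermediate length-scales?}, arXiv:gr-qc/0703099.

\bibitem{Surya} S.~Surya, \emph{The causal set approach to quantum gravity}, Living Rev. Relativ. \textbf{22} (2019), 5.

\end{thebibliography}

\end{document}
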